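\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lG}{\widetilde{G}}
\newcommand{\lT}{\widetilde{T}}
\newcommand{\D}[1]{\widehat{#1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cent}{Cent}

\begin{document}

\title{On the action of conjugation on tempered L-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E50 (primary); 11F70 (secondary)}
\keywords{L-packets, twisted endoscopy, transfer factors}

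\begin{abstract}
Let $G$ be a quasisplit reductive group over a local field of characteristic zero. A larger group $\lG$ with the same derived group acts by conjugation on the tempered L-packets of $G$, and on those of suitable disconnected groups $G\rtimes\Sigma$. Xu deduced from the conjectural theory of endoscopy that this action multiplies the parametrization of a packet by linear characters of the component group. We give a short proof under the same hypothesis. It uses no endoscopic data for $\lG$ and evaluates no cohomological pairing. Conjugation multiplies each transfer factor by a constant, and the generic member of the packet shows that these constants form a character. In a separate section we recover Xu's formula for that character.
\end{abstract}

\maketitle

\section{Notation}\label{sec:notation}

Throughout, $F$ is a local field of characteristic zero, with absolute Galois group $\Gamma$, Weil group $W_F$ and local Langlands group $L_F$. Algebraic groups over $F$ are identified with their $\bar F$-points. For a connected reductive group $G$ we write $Z_G$ for the centre, $G_{sc}$ for the simply connected cover of the derived group, and ${}^LG=\D G\rtimes W_F$ for the L-group. An element of $G_{sc}$ and its image in $G$ are denoted by the same letter. The preimage in $G_{sc}$ of a maximal torus $T$ is $T_{sc}$. If $\theta$ is an automorphism of $T$, then $(1-\theta)(t)=t\theta(t)^{-1}$ and $T_\theta=T/(1-\theta)T$. Conjugates of representations and functions are defined by $\pi^g(h)=\pi(ghg^{-1})$ and $f^g(h)=f(ghg^{-1})$. The group of linear characters of a finite group $S$ is $S^*$.

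\section{Introduction}\label{sec:introduction}

The members of a tempered L-packet of a quasisplit group $G$ are expected to be labelled by irreducible characters of a finite group. Gan, Gross and Prasad \cite[Section 9]{GGP} conjectured that conjugation by an element of $G_{ad}(F)$ multiplies all the labels by one linear character. Xu \cite{Xu} deduced a stronger statement, which covers disconnected groups, from the endoscopic character identities. The purpose of this paper is to simplify the proof of that statement.

The setting is an exact sequence
\[
1\longrightarrow G\longrightarrow \lG\xrightarrow{\ \lambda\ } D\longrightarrow 1
\]
over $F$, where $G$ and $\lG$ are quasisplit connected reductive groups and $D$ is a torus. A finite abelian group $\Sigma$ of $F$-automorphisms of $\lG$ is given. It preserves an $F$-splitting, and $\lambda\circ\theta=\lambda$ for every $\theta\in\Sigma$. Hence $\lG$ normalizes each component $G\rtimes\theta$ of $G^\Sigma=G\rtimes\Sigma$. Genericity and the normalization of transfer factors refer to a fixed $\Sigma$-stable Whittaker datum.

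Fix a bounded parameter $\phi:L_F\to{}^LG$, with finite L-packet $\Pi_\phi$. Let $\Pi_\phi^\Sigma$ consist of the irreducible representations of $G^\Sigma(F)$ whose restriction to $G(F)$ contains a member of $\Pi_\phi$. Put
\[
S_\phi^\Sigma=\Cent(\operatorname{Im}\phi,\ \D G\rtimes\D\Sigma),\qquad
\cS_\phi^\Sigma=S_\phi^\Sigma/(S_\phi^\Sigma)^0Z(\D G)^\Gamma .
\]
We write $S_\phi^\theta$ and $\cS_\phi^\theta$ for the fibres of these groups over the dual automorphism $\D\theta\in\D\Sigma$. The same notation applies to subgroups of $\Sigma$, and the superscript is dropped for the trivial subgroup.

The following assumptions are all contained in Xu's endoscopic hypothesis \cite[Conjectures 2.1, 2.5 and 3.10]{Xu}.

\begin{hypothesis}\label{hyp}
\leavevmode
\begin{enumerate}
\item[(a)] For each subgroup $\Sigma'\subseteq\Sigma$, every $\pi'\in\Pi_\phi^{\Sigma'}$ is assigned an irreducible character $\pair{\cdot,\pi'}$ of $\cS_\phi^{\Sigma'}$. If $\Sigma''\subseteq\Sigma'$, then
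\begin{equation}\label{eq:restriction}
\pair{x,\pi'}=\sum_{\pi''\in\Pi_\phi^{\Sigma''}}m(\pi',\pi'')\pair{x,\pi''},\qquad x\in\cS_\phi^{\Sigma''},
\end{equation}
where $m(\pi',\pi'')$ is the multiplicity of $\pi''$ in the restriction of $\pi'$.

\item[(b)] The packet $\Pi_\phi^\Sigma$ has a generic member $\pi_0^\Sigma$, and $\pair{\cdot,\pi_0^\Sigma}=1$.

\item[(c)] The distribution $f(\phi)=\sum_{\pi\in\Pi_\phi}\pair{1,\pi}\tr\pi(f)$ is stable, and so are its analogues on the endoscopic groups in {\rm(d)}.

\item[(d)] Let $\theta\in\Sigma$, and let $(H,\cH,s,\xi)$ be a twisted endoscopic datum for $(G,\theta)$ with $s\in S_\phi^\theta$ and $\operatorname{Im}\phi\subseteq\xi(\cH)$. Let $(H_1,\xi_{H_1})$ be a $z$-pair, for which one may use $(H,\mathrm{id})$ if $\cH={}^LH$, and put $\phi_{H_1}=\xi_{H_1}\circ\xi^{-1}\circ\phi$. If $f^{H_1}$ is a transfer of $f\in C_c^\infty(G(F)\rtimes\theta)$, then
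\begin{equation}\label{eq:identity}
f^{H_1}(\phi_{H_1})=\sum_{\pi\in\Pi_\phi,\ \pi^\theta\cong\pi}\pair{x,\pi^+}\tr\pi^+(f).
\end{equation}
Here $x$ is the image of $s$ in $\cS_\phi^\theta$, and $\pi^+$ is any extension of $\pi$ to $G^+(F)=G(F)\rtimes\pair{\theta}$.
\end{enumerate}
\end{hypothesis}

\begin{theorem}[{\cite[Theorem 2.6]{Xu}}]\label{thm}
Under Hypothesis~\ref{hyp}, conjugation by $\lG(F)$ preserves $\Pi_\phi^\Sigma$, and there is a unique homomorphism $\lG(F)\to(\cS_\phi^\Sigma)^*$, $g\mapsto\e_g$, such that
\[
\pair{\cdot,(\pi^\Sigma)^g}=\e_g\,\pair{\cdot,\pi^\Sigma}
\]
for all $g\in\lG(F)$ and $\pi^\Sigma\in\Pi_\phi^\Sigma$.
\end{theorem}

The earlier arguments known to us first construct a character on the dual side, and then show that the transfer factor transforms by it. Xu lifts $\phi$ and the endoscopic data to $\lG$, obtains $\e_g$ from a connecting homomorphism, compares the transfer factors of $G$ and $\lG$ term by term, and invokes the equivariance theorem of Kottwitz and Shelstad for $\lG$. For connected groups, Kaletha \cite[Section 3]{Kal13} computes the effect of a change of Whittaker datum by comparing the Tate--Nakayama pairing with the Langlands pairing. The analogue for disconnected groups is in \cite{Kal22}. Waldspurger \cite[Section 2.7]{Wal} determines the character by which $(G/Z_G^\theta)(F)$ acts on a twisted transfer factor, by evaluating a pairing in hypercohomology.

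Our observation is that the theorem requires neither the construction nor the evaluation. We define
\begin{equation}\label{eq:definition}
\e_g=\pair{\cdot,(\pi_0^\Sigma)^g}.
\end{equation}
Stability forces this irreducible character to have degree one. The cocycle defining a \emph{relative} transfer factor is unchanged by $g$, so $g$ multiplies the transfer factor by some constant. The character identity carries that constant to every member of the packet, and the member $\pi_0^\Sigma$ shows that it equals $\e_g(x)$.

The other ingredients are not new. Lemma~\ref{lem:constant} is a weak form of Waldspurger's result, and an instance of the familiar compatibility of transfer factors with automorphisms (cf.\ \cite{Art}). The comparison of coefficients in \eqref{eq:identity} and the reduction to cyclic $\Sigma$ follow \cite[Section 3.5]{Xu}. We prove all of these steps here.

Section~\ref{sec:endoscopy} contains the whole proof of Theorem~\ref{thm}. By uniqueness, \eqref{eq:definition} is the character constructed by Xu. Since its expression in terms of $\phi$ is useful in applications, we also derive that expression directly in Section~\ref{sec:formula}. That section follows Waldspurger's method and is not used in the proof of the theorem.

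\section{Conjugation in endoscopy}\label{sec:endoscopy}

\subsection{Transfer factor}\label{subsec:factor}

Fix $\theta\in\Sigma$, a twisted endoscopic datum $(H,\cH,s,\xi)$ for $(G,\theta)$, and a $z$-pair $(H_1,\xi_{H_1})$. We recall the part of the definition of the transfer factor $\Delta$ that we need, from \cite[Sections 3.3, 4.2--4.6 and 5.3]{KS99}.

Let $\gamma_1\in H_1(F)$ be strongly $G$-regular. Let $T_{H_1}$ be its centralizer, with image $T_H$ in $H$. Choose an admissible $F$-isomorphism $T_H\cong T_\theta$, where $T$ is a $\theta$-stable maximal torus of $G$, and choose $a$-data and $\chi$-data. Let $T_1$ be the fibre product of $T$ and $T_{H_1}$ over $T_\theta$. A strongly $\theta$-regular $\delta\in G(F)$ is \emph{related} to $\gamma_1$ if there is $h\in G_{sc}$ such that
\[
\delta^*:=h\delta\theta(h)^{-1}\in T\qquad\text{and}\qquad \delta_1^*:=(\delta^*,\gamma_1)\in T_1 .
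\]
In this case $v(\sigma):=h\sigma(h)^{-1}$ lies in $T_{sc}$ for every $\sigma\in\Gamma$.

The factor $\Delta(\gamma_1,\delta)$ is nonzero exactly on related pairs. There it is a fixed multiple of $\Delta_I^{-1}\Delta_{II}\Delta_{III}^{-1}\Delta_{IV}$, and it is independent of the choices above. (This is the corrected factor $\Delta'$ of \cite{KS12}. The exponents matter only in Section~\ref{sec:formula}.) The terms have the following shape.

\begin{itemize}
\item[(T1)] The terms $\Delta_I$, $\Delta_{II}$ and $\Delta_{IV}$ involve $\delta$ and $h$ only through the values of the roots of $T$ at $\delta^*$.

\item[(T2)] Let $(\bar\gamma_1,\bar\delta)$ be a second related pair, and mark its data with bars. Put $C=Z_G\times_{Z_H}Z_{H_1}$ and
\[
U=\frac{T_{sc}\times\bar T_{sc}}{\{(e^{-1},e):e\in Z_{G_{sc}}\}},\qquad
S_1=\frac{T_1\times\bar T_1}{\{(y_1,y_1^{-1}):y_1\in C\}} .
\]
The quotient $\Delta_{III}(\gamma_1,\delta)/\Delta_{III}(\bar\gamma_1,\bar\delta)$ is the relative term $\pair{\mathbf V,\mathbf A}$ of \cite[Section 4.4]{KS99}. Here $\mathbf V\in H^1(F,U\xrightarrow{1-\theta}S_1)$ is the class of
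\begin{equation}\label{eq:cocycle}
\big((v(\sigma)^{-1},\bar v(\sigma)),\ (\delta_1^*,(\bar\delta_1^*)^{-1})\big),
\end{equation}
and $\mathbf A$ is a class on the dual side that does not involve $\delta,\bar\delta,h,\bar h$.
\end{itemize}

A function $f^{H_1}$ is a transfer of $f\in C_c^\infty(G(F)\rtimes\theta)$ if its stable orbital integral at each $\gamma_1$ equals
\begin{equation}\label{eq:transfer}
\sum_\delta\Delta(\gamma_1,\delta)\,O(f,\delta\rtimes\theta).
\end{equation}
The sum runs over $\theta$-conjugacy classes in $G(F)$. In the orbital integrals $O$, the measures on the centralizers of stably conjugate elements correspond under conjugation.

\subsection{Conjugation and transfer}

\begin{lemma}\label{lem:constant}
For each $g\in\lG(F)$ there is a constant $c\in\mathbb C^\times$ such that
\begin{equation}\label{eq:constant}
\Delta(\gamma_1,g^{-1}\delta\theta(g))=c\,\Delta(\gamma_1,\delta)
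\end{equation}
for all $\gamma_1$ and $\delta$. Consequently, if $f^{H_1}$ is a transfer of $f$, then $cf^{H_1}$ is a transfer of $f^g$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $\theta$. For $z\in Z_{\lG}$, the element $z\theta(z)\cdots\theta^{n-1}(z)$ is fixed by $\theta$ and has image $\lambda(z)^n$ in $D$. Since $\lambda(Z_{\lG})=D$ is divisible, it follows that
\begin{equation}\label{eq:centre}
Z_{\lG}=Z_G\cdot Z_{\lG}^{\theta}.
\end{equation}
Write $g=zg_0$ with $z\in Z_{\lG}$ and $g_0\in G_{sc}$, and put
\[
e(\sigma)=g_0\sigma(g_0)^{-1},\qquad y=z^{-1}\theta(z).
\]
Then $e(\sigma)\in Z_{G_{sc}}$, because $g$ is rational. By \eqref{eq:centre} we have $y\in(1-\theta)Z_G$, so $y_1:=(y,1)$ belongs to $C$.

Let $\delta$ be related to $\gamma_1$ by means of $h$, and put $\delta'=g^{-1}\delta\theta(g)$. Then $(hg_0)\delta'\theta(hg_0)^{-1}=y\delta^*$. So $\delta'$ is related to $\gamma_1$ by means of $hg_0$, and passing from $\delta$ to $\delta'$ has the effect
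\begin{equation}\label{eq:change}
v(\sigma)\longmapsto e(\sigma)v(\sigma),\qquad \delta_1^*\longmapsto y_1\delta_1^* .
\end{equation}
The same argument for $g^{-1}$ shows that unrelated pairs stay unrelated.

Now make this change in two related pairs at once. The terms in (T1) are unaffected, since $y$ is central. The cocycle \eqref{eq:cocycle} is multiplied by $\big((e(\sigma)^{-1},e(\sigma)),(y_1,y_1^{-1})\big)$, whose components are trivial in $U$ and $S_1$. Therefore
\[
\frac{\Delta(\gamma_1,\delta')}{\Delta(\bar\gamma_1,\bar\delta')}=\frac{\Delta(\gamma_1,\delta)}{\Delta(\bar\gamma_1,\bar\delta)} .
\]
Thus $\Delta(\gamma_1,\delta')/\Delta(\gamma_1,\delta)$ is the same for all related pairs, which is \eqref{eq:constant}.

By \eqref{eq:centre}, $g$ acts on $G\rtimes\pair\theta$ as conjugation by an element of $G(\bar F)$. It therefore respects the Haar measures on $G(F)$ and on the centralizers, and $O(f^g,\delta'\rtimes\theta)=O(f,\delta\rtimes\theta)$. The last assertion follows on writing \eqref{eq:transfer} for $f^g$ as a sum over $\delta'$.
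\end{proof}

\subsection{Consequences of the character identities}

We use the linear independence of irreducible characters. It also holds for the distributions $\tr\pi^+$ on $G(F)\rtimes\theta$ that occur in \eqref{eq:identity}. Indeed, the extension by zero of such a distribution to $G^+(F)$ is the average of $\chi(\theta)^{-1}\tr(\pi^+\otimes\chi)$ over $\chi\in\pair\theta^*$, and the representations $\pi^+\otimes\chi$ are pairwise inequivalent as $\pi$ and $\chi$ vary.

\begin{lemma}\label{lem:stable}
Let $g\in\lG(F)$ and let $\Sigma'$ be a subgroup of $\Sigma$. Then $g$ permutes $\Pi_\phi^{\Sigma'}$, and $\pair{1,(\pi')^g}=\pair{1,\pi'}$ for all $\pi'\in\Pi_\phi^{\Sigma'}$.
\end{lemma}

\begin{proof}
Conjugation by $g$ preserves every strongly regular stable class in $G(F)$, so it fixes the stable character $\sum_{\pi\in\Pi_\phi}\pair{1,\pi}\tr\pi$. The coefficients are positive, so linear independence gives the case $\Sigma'=1$. The general case follows from the definition of $\Pi_\phi^{\Sigma'}$ and from \eqref{eq:restriction} with $\Sigma''=1$.
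\end{proof}

The next lemma deals with the representations of $G^+(F)$ that do not occur in \eqref{eq:identity}. It is vacuous for $\theta=1$.

\begin{lemma}\label{lem:vanishing}
If $x\in\cS_\phi^\theta$ and $\pi^+\in\Pi_\phi^{\pair\theta}$ is reducible on $G(F)$, then $\pair{x,\pi^+}=0$.
\end{lemma}

\begin{proof}
We first check that $\theta$ preserves $\Pi_\phi$, by the case $s=1$ of the argument for \cite[Lemma 5.1]{Xu}. Consider the untwisted endoscopic datum $(G,{}^LG,1,\xi)$ with $\xi=\D\theta\rtimes\mathrm{id}$. This is the trivial datum, with the points of $H=G$ relabelled by $\theta$, so its transfer map is $f\mapsto f\circ\theta^{-1}$. The parameter $\xi^{-1}\circ\phi$ is $\D G$-conjugate to $\phi$, because $S_\phi^\theta\neq\emptyset$. For this datum \eqref{eq:identity} reads $(f\circ\theta^{-1})(\phi)=f(\phi)$. By linear independence, $\theta$ preserves $\Pi_\phi$.

It follows that every constituent of $\pi^+|_{G(F)}$ lies in $\Pi_\phi$. By \eqref{eq:restriction}, the irreducible character $\pair{\cdot,\pi^+}$ is then reducible on $\cS_\phi$. The quotient $\cS_\phi^{\pair\theta}/\cS_\phi$ is cyclic, so by Clifford theory this character is induced from a proper normal subgroup containing $\cS_\phi$. As $x$ generates the quotient, it lies outside that subgroup, and the character vanishes at $x$.
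\end{proof}

\subsection{Proof of Theorem~\ref{thm}}\label{subsec:proof}

Fix $g\in\lG(F)$. By Lemma~\ref{lem:stable}, $g$ permutes $\Pi_\phi^\Sigma$, and the character $\e_g=\pair{\cdot,(\pi_0^\Sigma)^g}$ has degree $\pair{1,\pi_0^\Sigma}=1$. Hence $\e_g\in(\cS_\phi^\Sigma)^*$.

Let $x\in\cS_\phi^\Sigma$, say $x\in\cS_\phi^\theta$. Unipotent elements of $S_\phi^\Sigma$ lie in its identity component, so $x$ has a semisimple representative $s$. Take the endoscopic datum with
\begin{equation}\label{eq:datum}
\D H=\Cent(s,\D G)^0,\qquad \cH=\D H\cdot\phi(W_F),\qquad \xi=\text{inclusion},
\end{equation}
through which $\phi$ factors. Choose a $z$-pair, and let $c$ be a constant as in Lemma~\ref{lem:constant}.

Choose an extension $\pi^+$ of each $\theta$-invariant $\pi\in\Pi_\phi$. By Lemma~\ref{lem:stable}, the conjugates $(\pi^+)^g$ form another such choice. Apply \eqref{eq:identity} to $f^g$ with the second choice, and to $f$ with the first. Since $\tr(\pi^+)^g(f^g)=\tr\pi^+(f)$, we obtain
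\[
\sum_\pi\pair{x,(\pi^+)^g}\tr\pi^+(f)=(f^g)^{H_1}(\phi_{H_1})=c\,f^{H_1}(\phi_{H_1})=c\sum_\pi\pair{x,\pi^+}\tr\pi^+(f).
\]
By linear independence, $\pair{x,(\pi^+)^g}=c\pair{x,\pi^+}$ for every $\pi^+\in\Pi_\phi^{\pair\theta}$ that is irreducible on $G(F)$. For the other members of $\Pi_\phi^{\pair\theta}$, both sides vanish by Lemma~\ref{lem:vanishing}. Conjugation preserves multiplicities, so \eqref{eq:restriction} for $\pair\theta\subseteq\Sigma$ gives
\[
\pair{x,(\pi^\Sigma)^g}=c\,\pair{x,\pi^\Sigma}\qquad\text{for all }\pi^\Sigma\in\Pi_\phi^\Sigma .
\]
Taking $\pi^\Sigma=\pi_0^\Sigma$, we find
\begin{equation}\label{eq:value}
c=\e_g(x).
\end{equation}
This proves the identity in the theorem. Applying it to $(\pi_0^\Sigma)^{g'}$ gives
\[
\e_{g'g}=\pair{\cdot,((\pi_0^\Sigma)^{g'})^g}=\e_g\,\e_{g'},
\]
so $g\mapsto\e_g$ is a homomorphism. It is unique, since the identity for $\pi_0^\Sigma$ forces \eqref{eq:definition}. \qed

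\begin{remark}
When $\Sigma=1$ we have $y=1$ in Lemma~\ref{lem:constant}, and the proof uses only an element $g_0\in G_{sc}$ with rational image in $G_{ad}$. It therefore applies to every element of $G_{ad}(F)$, and yields a homomorphism $G_{ad}(F)\to\cS_\phi^*$ with the property in the theorem. This is the statement of \cite[Conjecture 2.2]{Xu}.
\end{remark}

\section{The twisting character in terms of the parameter}\label{sec:formula}

Let $s\in S_\phi^\theta$ be semisimple, with image $x\in\cS_\phi^\theta$. The kernel of $\D{\lG}\rtimes\D\Sigma\to\D G\rtimes\D\Sigma$ is the central torus $\D D$. For $w\in W_F$, choose lifts $\tilde s\in\D{\lG}\rtimes\D\theta$ of $s$ and $\tilde u\in{}^L\lG$ of $u=\phi(w)$, and put
\begin{equation}\label{eq:commutator}
a_s(w)=\tilde s\,\tilde u\,\tilde s^{-1}\tilde u^{-1}\in\D D .
\end{equation}
This is a $1$-cocycle of $W_F$, independent of the lifts. Let $\omega_s$ be the corresponding character of $D(F)$. Its pullback to $\lG(F)$ is, by definition, the character $\alpha(x)$ of \cite[Section 3.2]{Xu}.

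\begin{proposition}\label{prop:formula}
We have $\e_g(x)=\omega_s(\lambda(g))$ for all $g\in\lG(F)$.
\end{proposition}

Here we need the absolute term $\Delta_{III}$ for the datum \eqref{eq:datum}, defined in \cite[Sections 4.4 and 5.3]{KS99}. Keep the notation of Section~\ref{subsec:factor}, and identify $\D T$ with the torus in the fixed splitting of $\D G$. After conjugating $(\phi,s)$, which does not change $a_s$, we have $s=t\rtimes\D\theta$ with $t\in\D T$. Then $\Delta_{III}(\gamma_1,\delta)=\pair{\mathbf V_0,\mathbf A_0}$, where
\[
\mathbf V_0=(v^{-1},\delta_1^*)\in H^1(F,T_{sc}\xrightarrow{1-\theta}T_1),\qquad
\mathbf A_0=(a_T^{-1},t_{ad})\in H^1(W_F,\D T_1\xrightarrow{1-\D\theta}\D T_{ad}).
\]
The element $a_T(w)$ is the image of a pair in $\D T\times\D T_{H_1}$ whose first entry $b_w$ satisfies $b_wn_w\in\cH$. Here $n_w\in(\D G^{\D\theta})^0\rtimes w$ is determined by the $\chi$-data, and acts on $\D T$ by the Galois action coming from $T$. The pairing is functorial in the complex of tori. For a complex $[1\to D]$ it is the Langlands pairing between $D(F)$ and $H^1(W_F,\D D)$. See \cite[Appendix A.3]{KS99}, and \cite[Section 4.3]{KS12} for the sign.

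\begin{proof}
By \eqref{eq:value}, it suffices to show that \eqref{eq:constant} holds on related pairs with $c=\omega_s(\lambda(g))$. Put $\lT=TZ_{\lG}$, and let
\[
\mu:[T_{sc}\to\lT]\longrightarrow[T_{sc}\xrightarrow{1-\theta}T_1]
\]
be the identity on $T_{sc}$ and $\tau\mapsto((1-\theta)\tau,1)$ on $\lT$. In the notation of Lemma~\ref{lem:constant}, the image of $e(\sigma)$ in $\lT$ is $z^{-1}\sigma(z)$. So $(e,z)$ defines a class in $H^1(F,T_{sc}\to\lT)$. By \eqref{eq:change}, passing from $\delta$ to $\delta'$ divides $\mathbf V_0$ by $\mu(e,z)$. Hence
\begin{equation}\label{eq:ratio}
\Delta(\gamma_1,\delta')/\Delta(\gamma_1,\delta)=\pair{(e,z),\D\mu(\mathbf A_0)}.
\end{equation}

The connected centralizers of the semisimple elements $\tilde s$ and $\D\theta$ in $\D{\lG}$ map onto $\D H$ and $(\D G^{\D\theta})^0$, as one sees on Lie algebras. The first surjection shows that \eqref{eq:commutator} may be computed with any $u\in\cH$ above $w$. The second shows that $n_w$ has a lift fixed by $\D\theta$. Taking $u=b_wn_w$, and lifts $\tilde t,\tilde b_w\in\D{\lT}$ of $t,b_w$, we get
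\[
a_s(w)=\tilde t\;\D\theta(\tilde b_w)\,w(\tilde t)^{-1}\,\tilde b_w^{-1}.
\]
Thus $\D\mu(\mathbf A_0)$ is represented by
\[
\big(\D\theta(\tilde b_w)\tilde b_w^{-1},\ t_{ad}\big)=\big(a_s(w),1\big)\cdot\big(\tilde t^{-1}w(\tilde t),\ t_{ad}\big).
\]
The last factor is a coboundary. So $\D\mu(\mathbf A_0)$ is the image of $a_s$ under the dual of $\lambda:[T_{sc}\to\lT]\to[1\to D]$. By functoriality, \eqref{eq:ratio} equals $\omega_s(\lambda(z))=\omega_s(\lambda(g))$.
\end{proof}

\end{document}
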